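\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\bm{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aff}{Aff}

\title{Estimation in Potts Model with Arbitrary External Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and at what rate, the inverse temperature of a Potts model can be estimated if every vertex has its own unknown external field. One sample never suffices. With $k\ge2$ samples, consistent estimation is possible exactly when $kD_N\to\infty$, where $D_N$ is the Bhattacharyya distance from the model to the nearest product measure. A pseudo-likelihood estimator that exchanges spins between samples has mean squared error $O(1/(1+kD_N))$, and no estimator improves on this order throughout any fixed neighborhood of the truth. This holds at every temperature, for any number of colors, and for every Hamiltonian of bounded order and bounded local energy, including signed, tensor and exponential random graph models. For a Potts model with coupling matrix $\bm A_N$ and bounded fields, the local minimax risk is of order $1/(1+k\|\bm A_N\|_F^2)$. We also obtain $\sqrt N$-consistency from a single sample with $N/2$ unknown fields. The proofs rest on a two-sided comparison of $D_N$ with an observable local statistic.
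\end{abstract}

\section{Introduction}

Neighbors in a network may have the same color because they influence each other, or because they were inclined to that color anyway. The Potts model describes the first effect by an inverse temperature $\beta$ and the second by external fields. It is the distribution
\begin{equation}\label{model}
\PP_{\beta,\B}(x)=\frac{1}{Z_N(\beta,\B)}\exp\Big(\beta H(x)+\sum_{i=1}^N B_{i,x_i}\Big),\qquad x\in[q]^N,
\end{equation}
with $q\ge 2$ and
\begin{equation}\label{potts}
H(x)=\sum_{i<j}a_{ij}\ind\{x_i=x_j\},
\end{equation}
where $\bm A_N=((a_{ij}))$ is a known symmetric matrix with zero diagonal. \citet{MMK} study this model when all vertices have the same field, that is, $B_{i,r}=B_r$. They prove $\sqrt N$-consistency of the pseudo-likelihood estimator under either of two sufficient conditions, and give a dense example in which no consistent estimator exists.

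A common field assumes away individual differences, which are the main competing explanation for agreement between neighbors. Here we let $\B\in\R^{N\times q}$ be unknown and unrestricted, so that it may be related to the network in any way. We observe $k$ independent samples from \eqref{model}, and the main case is $k=2$. The fields then cannot be estimated. We ask whether $\beta$ can.

The answer does not depend on the form \eqref{potts}, so we work more generally. Let $\V(p,\gamma)$ be the class of functions on a finite product space that can be written as
\begin{equation}\label{class}
H(x)=\sum_{|S|\le p}H_S(x_S),\qquad \max_i\sum_{S\ni i}\|H_S\|_\infty\le\gamma .
\end{equation}
Our only standing assumption on the known function $H$ is that $H\in\V(p,\gamma)$. For \eqref{potts} this holds with $p=2$ if $\max_i\sum_j|a_{ij}|\le\gamma$, which is the row sum condition of \citet{MMK} with arbitrary signs allowed.

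\subsection{Literature Review}

The pseudo-likelihood method goes back to \citet{Besag}. For Ising models without a field, \citet{Chatterjee} proved $\sqrt N$-consistency with no high temperature assumption, and \citet{BM} related the rate to the growth of the partition function. Tensor models were treated by \citet{MSB}, and classes of coupling matrices by \citet{DDDK}. Joint estimation with one unknown field was studied by \citet{GM}, by \citet{CSW} for spin glasses, and by \citet{MMK} for Potts models. Fields that are linear in a few covariates, or sparse linear in many, were considered by \citet{DDP} and \citet{MNHBM}. In all these works the fields are known or can be estimated consistently.

Unrestricted fields are incidental parameters in the sense of \citet{NS}, and the resulting confounding on networks is discussed by \citet{ST}. The classical way to remove such parameters is to condition on their sufficient statistics \citep{Andersen,Chamberlain}. \citet{LQ} applied this to pairs of observations, and \citet{YNL} used the pairwise construction node by node in graphical models. The estimator below is of their type, and we do not claim it as new. Their guarantees require the number of samples to diverge. With two samples, concentration has to come from averaging over vertices, which may be strongly dependent.

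The distance from a Gibbs measure to product measures is central to nonlinear large deviations \citep{CD,BasakM,Eldan,Austin}. That theory gives sufficient conditions for mean-field behavior in terms of the complexity of the gradient of $H$.

\subsection{Our contributions}

We give a necessary and sufficient condition for the estimability of $\beta$, together with the optimal rate, for every model of the form \eqref{model}, \eqref{class} (Theorem \ref{main}). Both are expressed through the distance of the model from independence. No mixing, uniqueness, regularity or sign condition is needed, so critical points and phase coexistence are included. The bounds are non-asymptotic and uniform in $q$ and $\B$.

The key step is Theorem \ref{equiv}, which shows that this distance agrees up to constants with a quantity defined by exchanging single spins between two samples. We then compute the local minimax rate explicitly for Potts, tensor Potts and exponential random graph models (Theorem \ref{explicit}). Finally, we show that one sample carries no usable information when the fields are free, but does suffice when they are equal in known pairs (Theorem \ref{one}).

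\subsection{Main Results}

Fix $0<\underline\beta\le\bar\beta<\infty$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p,\gamma,\underline\beta,\bar\beta$, and may change from line to line.

For $x,y\in[q]^N$, let $(x^i,y^i)$ be obtained by exchanging $x_i$ and $y_i$, and set
\[
\Delta_i(x,y):=\tfrac12\big[H(x)+H(y)-H(x^i)-H(y^i)\big].
\]
The exchange does not alter the total field energy of the two configurations. Thus, for independent samples $X,Y$, the conditional probability of the observed order of $X_i\ne Y_i$, given the unordered pair and all other spins, is $(1+e^{-2\beta\Delta_i})^{-1}$. This does not involve $\B$.

Given samples $X^{(1)},\dots,X^{(k)}$, put $\Delta_{a,i}:=\Delta_i(X^{(2a-1)},X^{(2a)})$ for $1\le a\le\lfloor k/2\rfloor$, and define
\begin{equation}\label{ell}
\ell(b):=-\sum_{a,i}\log\big(1+e^{-2b\Delta_{a,i}}\big),\qquad J:=\sum_{a,i}\Delta_{a,i}^2 .
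\end{equation}
The \emph{exchange pseudo-likelihood estimator} $\hat\beta$ is a maximizer of the concave function $\ell$ on $[0,\bar\beta]$.

For probability measures $\mu,\nu$ let $\Aff(\mu,\nu):=\sum_x\sqrt{\mu(x)\nu(x)}$. The Bhattacharyya distance of the model from independence is
\[
D_N=D_N(\beta,\B):=\min\big\{-\log\Aff(\PP_{\beta,\B},\nu):\ \nu\text{ a product measure on }[q]^N\big\}.
\]
We write $U_\varepsilon(\beta,\B)$ for the set of $(\beta',\B')$ with $\beta'\in[0,\bar\beta]$, $|\beta'-\beta|\le\varepsilon$ and $\|\B'-\B\|_\infty\le\varepsilon$, where $\|\cdot\|_\infty$ is the largest absolute entry. We also use $\PP_{\beta,\B}$ and $\E_{\beta,\B}$ for the joint law of the samples.

\begin{theorem}\label{main}
Let $H\in\V(p,\gamma)$, $k\ge2$ and $\B\in\R^{N\times q}$.
\begin{enumerate}
\item[(a)] For every $\beta\in[0,\bar\beta]$,
\[
\E_{\beta,\B}\big[(1+J)(\hat\beta-\beta)^2\big]\le C
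\qquad\text{and}\qquad
\E_{\beta,\B}(\hat\beta-\beta)^2\le\frac{C}{1+kD_N(\beta,\B)}.
\]
\item[(b)] For every $\beta\in[\underline\beta,\bar\beta]$, every $\varepsilon\in(0,1]$ and every estimator $\tilde\beta$,
\[
\sup_{(\beta',\B')\in U_\varepsilon(\beta,\B)}\E_{\beta',\B'}(\tilde\beta-\beta')^2\ge\frac{c\,\varepsilon^2}{1+kD_N(\beta,\B)}.
\]
\item[(c)] For every $\beta\in[\underline\beta,\bar\beta]$ there is a field $\B'$ with $\|\B'-\B\|_\infty\le\beta\gamma$ such that every estimator satisfies
\[
\PP_{\beta,\B}\big(|\tilde\beta-\beta|\ge\beta/2\big)+\PP_{0,\B'}\big(|\tilde\beta|\ge\beta/2\big)\ge\tfrac12e^{-CkD_N(\beta,\B)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Consider any sequence of models with fixed $\beta>0$, in which $q$, $k\ge 2$ and $\B$ may depend on $N$. If $kD_N\to\infty$, then $\hat\beta$ is consistent. Otherwise, by (c), no procedure can even separate the true $\beta$ from $0$. The quantity $D_N$ need not be known: by (a), the interval $\hat\beta\pm\sqrt{C/(\alpha(1+J))}$ has coverage at least $1-\alpha$ for all parameters.
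\end{remark}

Theorem \ref{main} is proved in Section \ref{sec:main}. Its upper and lower bounds match because of the next result. For two independent samples $X,Y$ from $\mu=\PP_{\beta,\B}$, set
\[
\Lambda_N:=-\log\E\exp\Big(-\sum_{i=1}^N\Delta_i(X,Y)^2\Big).
\]
For $y\in[q]^N$, let $\nu_y:=\bigotimes_i\mu(X_i\in\cdot\mid X_{-i}=y_{-i})$ be the product of the one-site conditional laws at $y$.

\begin{theorem}\label{equiv}
Let $H\in\V(p,\gamma)$ and $\B\in\R^{N\times q}$.
\begin{enumerate}
\item[(a)] If $\beta\in[0,\bar\beta]$, then $D_N\le-\log\Aff(\mu,\nu_y)\le C\Lambda_N$ for some $y\in[q]^N$.
\item[(b)] If $\beta\in[\underline\beta,\bar\beta]$, then $\Lambda_N\le CD_N$.
\end{enumerate}
\end{theorem}

\subsubsection{Bounded fields}

For $i\ne j$ put $w_{ij}:=\sum_{S\ni i,j}\|H_S\|_\infty$, and let $F_N^2:=\sum_{i\ne j}w_{ij}^2$. We say that $H$ is of \emph{agreement type} if $H_S=a_S\chi_S$ in \eqref{class}, where:
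\begin{itemize}
\item each $\chi_S$ is the indicator that $x_S$ is monochromatic, or that all entries of $x_S$ equal $1$;
\item either $p=2$, or all the coefficients $a_S$ have the same sign.
\end{itemize}
The Potts Hamiltonian \eqref{potts} is of this type, with $F_N=\|\bm A_N\|_F$.

\begin{theorem}\label{explicit}
Let $H\in\V(p,\gamma)$ be of agreement type, and let $k\ge2$, $\beta\in[\underline\beta,\bar\beta]$, $\|\B\|_\infty\le L$ and $\varepsilon\in(0,1]$. With constants that also depend on $q,L,\varepsilon$,
\[
\frac{c}{1+kF_N^2}\le\inf_{\tilde\beta}\sup_{U_\varepsilon(\beta,\B)}\E_{\beta',\B'}(\tilde\beta-\beta')^2
\le\sup_{U_\varepsilon(\beta,\B)}\E_{\beta',\B'}(\hat\beta-\beta')^2\le\frac{C}{1+kF_N^2}.
\]
\end{theorem}

If $\bm A_N$ is the adjacency matrix of a graph divided by its average degree $d$, and the maximum degree is $O(d)$, then $F_N^2=N/d$. So two samples suffice exactly when $d=o(N)$, and the optimal error is of order $\sqrt{d/(kN)}$. This separates the two sufficient conditions of \citet{MMK}. On bounded degree graphs the rate $\sqrt N$ survives arbitrary bounded heterogeneity. On dense irregular graphs, where a common nonzero field also permits the rate $\sqrt N$, no bounded number of samples gives uniform consistency.

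The theorem also covers exponential random graphs. Let the sites be the pairs of $n$ vertices, with color $1$ marking an edge. Let $H$ be $n^{2-v}$ times the number of copies of a fixed connected graph on $v\ge3$ vertices. Then $w_{ij}\asymp1/n$ for pairs sharing a vertex and $w_{ij}=O(n^{-2})$ otherwise, so $F_N^2\asymp n$. For example, two networks determine a triangle parameter to within the optimal error $n^{-1/2}$, even though each of the $\binom n2$ dyads has its own unknown effect.

\subsubsection{A single sample}

Suppose now that $k=1$. Let $\cE$ be a known family of disjoint pairs of vertices. We say that the fields are \emph{paired} if $B_{i,\cdot}=B_{i',\cdot}$ for all $\{i,i'\}\in\cE$. For $e\in\cE$ let $x^e$ be $x$ with the two spins of $e$ exchanged, and put
\begin{equation}\label{paired}
\Delta_e:=\tfrac12[H(X)-H(X^e)].
\end{equation}
Define $\ell$, $J$ and $\hat\beta$ as in \eqref{ell}, with the sums taken over $e\in\cE$.

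\begin{theorem}\label{one}
Let $H\in\V(p,\gamma)$, $\beta\in[0,\bar\beta]$ and $\|\B\|_\infty\le L$. The constants below also depend on $q$ and $L$.
\begin{enumerate}
\item[(a)] The law $\PP_{\beta,\B}$ is exactly a mixture of laws $\PP_{0,\B'}$ with $\|\B'\|_\infty\le C$. Hence a one-sample test of $\beta=0$ that has level $\alpha$ for all such $\B'$ has power at most $\alpha$ at $(\beta,\B)$.
\item[(b)] Let $H$ be given by \eqref{potts}, with $\max_i\sum_j|a_{ij}|\le\gamma$, and let the fields be paired. Then
\[
\E_{\beta,\B}(\hat\beta-\beta)^2\le C\Big(1+\sum_{\{i,i'\}\in\cE}\ \sum_{l\ne i,i'}(a_{il}-a_{i'l})^2\Big)^{-1}.
\]
\end{enumerate}
\end{theorem}

For instance, on a square grid tiled by dominoes, with a different unknown field on each domino, a single sample gives $\sqrt N$-consistency at every temperature.

\subsection{Future directions}

Our results are sharp in order only. The constants are large, and we do not prove a limit law for $\hat\beta$. Condition \eqref{class} excludes the Sherrington--Kirkpatrick scaling, for which one would want to assume only a bound on the operator norm. We also leave open the optimal rates in all directions when $H$ has several unknown coefficients.

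\subsection{Outline of the paper}

Section \ref{sec:main} proves Theorem \ref{main}. Theorems \ref{equiv}, \ref{explicit} and \ref{one} are proved in Appendices \ref{app:equiv}, \ref{app:explicit} and \ref{app:one}. Appendix \ref{app:tools} contains three lemmas on Gibbs measures, and does not depend on the rest of the paper.

\section{Proof of Theorem \ref{main}}\label{sec:main}

The $k$ samples form one configuration on the site set $[k]\times[N]$, with Hamiltonian $\sum_aH(X^{(a)})\in\V(p,\gamma)$. Its fields are paired by the pairs $\{(2a-1,i),(2a,i)\}$, and \eqref{paired} then gives $\Delta_{a,i}$. So we prove the upper bound for general paired fields.

For a function $f$ on $\{\pm1\}^n$, write $\partial_ef:=\frac12(f|_{\sigma_e=1}-f|_{\sigma_e=-1})$.

\begin{proposition}\label{upper}
Let $H\in\V(p,\gamma)$ and $\beta\in[0,\bar\beta]$, and let the fields be paired. Then
\[
\E\big[(1+J)(\hat\beta-\beta)^2\big]\le C\qquad\text{and}\qquad \E(\hat\beta-\beta)^2\le\frac{C}{1-\log\E e^{-J}}.
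\]
\end{proposition}

\begin{proof}
\emph{Step 1: conditioning.} Let $\F$ be generated by the unpaired spins and the unordered values on the pairs. Pairs with equal spins have $\Delta_e=0$ and are discarded. Encode the order on each remaining pair by a sign $\sigma_e$. Given $\F$, the field energy is constant and $H$ becomes a function $G(\sigma)$ in $\V(p,2\gamma)$. The signs have conditional law proportional to $e^{\beta G}$. With $f_e:=\partial_eG$,
\[
\Delta_e=\sigma_ef_e,\qquad |f_e|\le2\gamma,\qquad J=\sum_ef_e^2=\sum_e\sum_{S,S'\ni e}\partial_eG_S\,\partial_eG_{S'}.
\]
The last expression shows that $J\in\V(2p,8p\gamma^2)$. So Lemmas \ref{reverse} and \ref{center} apply, with uniform constants, to
\[
\rho_\lambda\propto e^{\beta G-\lambda J},\qquad \lambda\in[0,1].
\]
Put $R:=\sum_{e,l}(\partial_lf_e)^2$. Each $f_e$ has degree at most $p$, so Lemma \ref{reverse} gives
\begin{equation}\label{RJ}
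\E[Re^{-\lambda J}\mid\F]\le C\,\E[Je^{-\lambda J}\mid\F],\qquad\lambda\in[0,1].
\end{equation}

\emph{Step 2: the score.} Let $g_e:=f_e/\cosh(\beta f_e)$. Then
\[
\ell'(\beta)=\sum_e\Delta_e(1-\tanh\beta\Delta_e)=\sum_e\sigma_eg_e\exp(-\beta\sigma_ef_e).
\]
We compare this with the corresponding sum for $\rho_\lambda$,
\[
T_\lambda:=\sum_e\sigma_eg_e\exp\big(-\sigma_e(\beta f_e-\lambda\partial_eJ)\big).
\]
The map $t\mapsto t/\cosh(\beta t)$ is $1$-Lipschitz and vanishes at $0$. Hence $|g_e|\le|f_e|$ and $|\partial_lg_e|\le|\partial_lf_e|$. By Lemma \ref{center} and \eqref{RJ},
\begin{equation}\label{Tbound}
\E[T_\lambda^2e^{-\lambda J}\mid\F]\le C\,\E[Je^{-\lambda J}\mid\F].
\end{equation}
For $l\ne e$ we have $|\partial_lf_e|\le\kappa_{le}:=\sum_{S\ni l,e}\|G_S\|_\infty$. This symmetric array has row sums at most $2p\gamma$. Since
\[
|\partial_lJ|\le2\sum_{e\ne l}\kappa_{le}\big(|f_e|+|\partial_lf_e|\big),
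\]
the Cauchy--Schwarz inequality gives $\sum_l(\partial_lJ)^2\le C(J+R)$. All the exponents in $T_\lambda$ and $\ell'(\beta)$ are bounded, and so
\[
(\ell'(\beta)-T_\lambda)^2\le C\lambda^2\Big(\sum_e|f_e||\partial_eJ|\Big)^2\le C\lambda^2J(J+R).
\]
Now use $\lambda^2Je^{-\lambda J}\le e^{-\lambda J/2}$, inequality \eqref{RJ} at $\lambda/2$, and \eqref{Tbound}. We obtain
\[
\E[\ell'(\beta)^2e^{-\lambda J}\mid\F]\le C\,\E[Je^{-\lambda J/2}\mid\F].
\]
Integrate over $\lambda\in[0,1]$. As $\int_0^1e^{-\lambda J}d\lambda\ge(1+J)^{-1}$ and $\int_0^1Je^{-\lambda J/2}d\lambda\le2$,
\begin{equation}\label{score}
\E\Big[\frac{\ell'(\beta)^2}{1+J}\Big]\le C.
\end{equation}

\emph{Step 3: the error.} On $[0,\bar\beta]$ we have $-\ell''(b)=\sum_e\Delta_e^2/\cosh^2(b\Delta_e)\ge cJ$. Optimality of $\hat\beta$ gives $\ell'(\hat\beta)(\beta-\hat\beta)\le0$, and therefore $cJ|\hat\beta-\beta|\le|\ell'(\beta)|$. Use this when $J>1$, and $|\hat\beta-\beta|\le\bar\beta$ otherwise. The first claim then follows from \eqref{score}.

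With $\Lambda:=-\log\E e^{-J}$, Markov's inequality gives $\PP(J\le\Lambda/2)\le e^{-\Lambda/2}$. Hence
\[
\E(\hat\beta-\beta)^2\le\frac{C}{1+\Lambda/2}+\bar\beta^2e^{-\Lambda/2}\le\frac{C}{1+\Lambda}.\qedhere
\]
\end{proof}

We now prove the three parts of the theorem.

\medskip\noindent(a) By independence, $-\log\E e^{-J}=\lfloor k/2\rfloor\Lambda_N\ge k\Lambda_N/3$. The claim follows from Proposition \ref{upper} and Theorem \ref{equiv}(a).

\medskip\noindent(b) Let $\mu=\PP_{\beta,\B}$. By Theorem \ref{equiv}, there is $y$ with $d:=-\log\Aff(\mu,\nu_y)\le CD_N$. Write $y^{i\to r}$ for $y$ with its $i$th entry replaced by $r$, and set
\begin{equation}\label{local}
h_{i,r}(y):=\sum_{S\ni i}H_S(y^{i\to r})\in[-\gamma,\gamma].
\end{equation}
The geometric interpolation between $\mu$ and $\nu_y$ stays inside the model:
\begin{equation}\label{path}
\mu_u:=e^{-\Psi(u)}\mu^{1-u}\nu_y^u=\PP_{(1-u)\beta,\ \B+u\beta h(y)},\qquad u\in[0,1],
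\end{equation}
where $\Psi(u)$ is the log normalizing constant. The parameter in \eqref{path} lies in $U_\varepsilon(\beta,\B)$ whenever
\[
u\le\delta:=\frac{\varepsilon}{2(1+\bar\beta)(1+\gamma)}\le\frac12 .
\]
The function $\Psi$ is convex, with $\Psi(0)=\Psi(1)=0$ and $\Psi(1/2)=-d$. Thus $\Psi\ge-2d$ on $[0,1]$. Comparing slopes gives $\Psi'(\delta/2)\ge-4d/\delta$ and $\Psi'(\delta)\le4d$, so
\[
\Psi'(\delta)-\Psi'(\delta/2)\le6d/\delta.
\]
Divide $[\delta/2,\delta]$ into $m:=\lceil\sqrt{1+6kd}\,\rceil$ equal intervals. For one of them, say $[u,v]$,
\[
\KL(\mu_u\|\mu_v)+\KL(\mu_v\|\mu_u)=(v-u)\big(\Psi'(v)-\Psi'(u)\big)\le\frac{3d}{m^2}\le\frac1{2k}.
\]
By Pinsker's inequality, $\mu_u^{\otimes k}$ and $\mu_v^{\otimes k}$ are within total variation distance $1/2$. Their inverse temperatures differ by $s:=\beta\delta/(2m)$. So under one of the two laws, any given estimator errs by at least $s/2$ with probability at least $1/4$. Its mean squared error there is at least $s^2/16\ge c\varepsilon^2/(1+kD_N)$.

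\medskip\noindent(c) Take $\B'=\B+\beta h(y)$, so that $\PP_{0,\B'}=\nu_y$. The two events in the statement cover the sample space. For $P=\mu^{\otimes k}$ and $Q=\nu_y^{\otimes k}$, the sum of their probabilities is therefore at least
\[
\sum\min(P,Q)\ge\tfrac12\Aff(P,Q)^2=\tfrac12e^{-2kd},
\]
where the inequality is Cauchy--Schwarz. \qed

\appendix

\section{Proof of Theorem \ref{equiv}}\label{app:equiv}

Here $k=2$, so $J=\sum_i\Delta_i(X,Y)^2$.

\medskip\noindent(a) Define the probability measure $\rho:=e^{\Lambda_N-J}\,\mu\otimes\mu$. Then
\begin{equation}\label{gibbs}
\KL(\rho\|\mu\otimes\mu)+\E_\rho J=\Lambda_N .
\end{equation}
Let $\rho^y$ be the law of $X$ given $Y=y$ under $\rho$. By the chain rule, $\E_\rho\KL(\rho^Y\|\mu)\le\Lambda_N$. We claim that also
\begin{equation}\label{claim}
\E_\rho\KL(\rho^Y\|\nu_Y)\le C\,\E_\rho J\le C\Lambda_N.
\end{equation}
Given the claim, some $y$ satisfies $\KL(\rho^y\|\mu)+\KL(\rho^y\|\nu_y)\le C\Lambda_N$. This proves (a), because by Jensen's inequality
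\[
-\log\Aff(\mu,\nu_y)=-\log\E_{\rho^y}\frac{\sqrt{\mu\nu_y}}{\rho^y}\le\tfrac12\KL(\rho^y\|\mu)+\tfrac12\KL(\rho^y\|\nu_y).
\]

To prove \eqref{claim} we use subadditivity of entropy \citep[Chapter 4]{BLM}. It states that for any law $\xi$ and any product law $\bigotimes_i\pi_i$,
\[
\KL\Big(\xi\,\Big\|\bigotimes_i\pi_i\Big)\le\sum_i\E_\xi\KL\big(\xi(X_i\in\cdot\mid X_{-i})\,\|\,\pi_i\big).
\]
Fix $i$ and condition on $(X_{-i},Y)$. Let $\xi_i$ be the conditional law of $X_i$ under $\rho$, and let $\pi_i$ be the $i$th factor of $\nu_Y$. Then $\xi_i\propto e^\varphi\pi_i$, where, in the notation \eqref{local},
\[
\varphi(r)=\beta\big[h_{i,r}(X)-h_{i,r}(Y)\big]-J(X^{i\to r},Y).
\]
Note also that
\begin{equation}\label{deltah}
2\Delta_i(X,Y)=\big[h_{i,X_i}(X)-h_{i,X_i}(Y)\big]-\big[h_{i,Y_i}(X)-h_{i,Y_i}(Y)\big].
\end{equation}
Obtain $X'$ from $X$ by resampling $X_i$ from $\xi_i$, and put $\Delta_j':=\Delta_j(X',Y)$. By \eqref{deltah},
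\[
\varphi(X_i)-\varphi(X_i')=2\beta(\Delta_i-\Delta_i')-\sum_j(\Delta_j-\Delta_j')(\Delta_j+\Delta_j').
\]
All the $\Delta_j$ and $\Delta'_j$ are bounded by $2\gamma$ in absolute value, and $|\Delta_j-\Delta_j'|\le2w_{ij}$ for $j\ne i$. With the convention $w_{ii}:=1$, it follows that
\begin{equation}\label{osc}
|\varphi(X_i)-\varphi(X_i')|\le C\sum_jw_{ij}\big(|\Delta_j|+|\Delta_j'|\big).
\end{equation}
The symmetric array $w$ has row sums at most $1+p\gamma$. In particular $\varphi$ has oscillation at most $C$, and so
\[
\KL(\xi_i\|\pi_i)=\log\E_{\xi_i}e^{-(\varphi-\E_{\xi_i}\varphi)}\le C\Var_{\xi_i}\varphi .
\]
The pair $(X',Y)$ also has law $\rho$. So \eqref{osc} and the Cauchy--Schwarz inequality give
\[
\E_\rho\Var_{\xi_i}\varphi=\tfrac12\E\big(\varphi(X_i)-\varphi(X_i')\big)^2\le C\sum_jw_{ij}\E_\rho\Delta_j^2 .
\]
Summing over $i$ proves \eqref{claim}.

\medskip\noindent(b) Let $\F$ and $G$ be as in the proof of Proposition \ref{upper}. Given $\F$, let $P_b\propto e^{bG}$ be the indicated law on the signs, and let $\psi(b):=\log\E_{P_0}e^{bG}$. The signs have conditional law $P_\beta$ under $\mu\otimes\mu$. They have the uniform law $P_0$ under $\nu\otimes\nu$, for every product measure $\nu$. Sum over the atoms of $\F$ and apply the Cauchy--Schwarz inequality:
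\begin{equation}\label{condaff}
\Aff(\mu,\nu)^4=\Aff(\mu\otimes\mu,\nu\otimes\nu)^2\le\E_{\mu\otimes\mu}\Aff(P_\beta,P_0)^2=\E e^{-a}.
\end{equation}
Here $a$ is the $\F$-measurable variable
\[
a:=\psi(\beta)-2\psi(\beta/2)=\int_0^\beta\min(t,\beta-t)\,\psi''(t)\,dt.
\]
There is $b\in[\beta/2,3\beta/4]$ with $\psi''(b)\le16a/\beta^2$. For this $b$,
\[
\KL(P_b\|P_\beta)=\int_b^\beta(\beta-t)\psi''(t)\,dt\le a .
\]
Lemma \ref{reverse}, applied to $G$ under $P_b$, gives $\E_{P_b}J\le C\Var_{P_b}G=C\psi''(b)\le Ca$. By Jensen's inequality,
\[
-\log\E[e^{-J}\mid\F]\le\KL(P_b\|P_\beta)+\E_{P_b}J\le Ma
\]
for a constant $M\ge1$. Hence
\[
\E e^{-a}\le\E\big(\E[e^{-J}\mid\F]^{1/M}\big)\le e^{-\Lambda_N/M}.
\]
Together with \eqref{condaff}, this gives $D_N\ge\Lambda_N/(4M)$. \qed

\section{Proof of Theorem \ref{explicit}}\label{app:explicit}

In this section the constants also depend on $q,L,\varepsilon$.

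\medskip\noindent\emph{Upper bound.} By Proposition \ref{upper}, it suffices to show that $\Lambda_N\ge cF_N^2$ at every parameter with inverse temperature in $[0,\bar\beta]$ and fields bounded by $L+1$. Let $\rho$ be as in Appendix \ref{app:equiv}. By \eqref{gibbs}, and \eqref{RJ} with $\lambda=1$,
\begin{equation}\label{hess}
\Lambda_N\ge\E_\rho J\ge c\sum_{i\ne j}\E_\rho(\partial_i\partial_jG)^2,
\end{equation}
where $\partial_i\partial_jG:=0$ if $X_i=Y_i$ or $X_j=Y_j$.

Changing one coordinate of $(X,Y)$ changes $\log\rho$ by at most $C$. So any prescribed values of at most $p+2$ coordinates have $\rho$-probability at least $c$. On the event $\{X_i=X_j=1,\ Y_i=Y_j=2\}$,
\[
4|\partial_i\partial_jG|=\Big|\sum_{S\ni i,j}a_S\big(\zeta_S(X)+\zeta_S(Y)\big)\Big|,\qquad
\zeta_S:=\chi_S^{11}+\chi_S^{22}-\chi_S^{12}-\chi_S^{21},
\]
where the superscripts give the values assigned to sites $i$ and $j$. The last two terms of $\zeta_S$ vanish, so $\zeta_S\ge\chi_S^{11}\ge0$. The sum over $S$ either has one term or has coefficients of one sign. Therefore
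\[
4\,\E_\rho|\partial_i\partial_jG|\ge\sum_{S\ni i,j}|a_S|\,\rho\big(X_S\equiv1,\ Y_i=Y_j=2\big)\ge c\,w_{ij}.
\]
Jensen's inequality and \eqref{hess} now give $\Lambda_N\ge cF_N^2$.

\medskip\noindent\emph{Lower bound.} We find a nearby field at which $D_N\le CF_N^2$. To do so we condition on a noisy observation, a standard way of removing long-range correlations; see \citet{EM}.

Let $X\sim\PP_{\beta,\B}$. Independently for each $i$, let $W_i=X_i$ with probability $\eta$, and otherwise let $W_i$ be uniform on $[q]$. Choose $\eta$ so that $1+q\eta/(1-\eta)=e^{\varepsilon/2}$. By Bayes' rule, the law of $X$ given $W$ is $\PP_{\beta,\B^W}$, where
\[
B^W_{i,r}:=B_{i,r}+\tfrac\varepsilon2\ind\{r=W_i\}.
\]
For a function $\phi$ of $x_T$ with $|T|\le p$, the statistic
\[
\hat\phi(W_T):=\sum_{z\in[q]^T}\phi(z)\prod_{j\in T}\frac{\ind\{W_j=z_j\}-(1-\eta)/q}{\eta}
\]
satisfies $\E[\hat\phi\mid X]=\phi(X_T)$ and $|\hat\phi|\le(2/\eta)^p\|\phi\|_\infty$. Apply this to each term of $h_{i,r}$ in \eqref{local}, and call the sum $\hat h_{i,r}$. Given $X$, the terms indexed by $S$ and $S'$ are independent unless these sets share a site $j\ne i$. Thus
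\[
\E\Var\big(h_{i,r}(X)\mid W\big)\le\E\big(\hat h_{i,r}-h_{i,r}(X)\big)^2\le C\sum_{j\ne i}w_{ij}^2.
\]
So there is a value of $W$ for which $\sum_{i,r}\Var_{\beta,\B^W}h_{i,r}\le CF_N^2$. By \eqref{deltah}, we have $\Delta_i^2\le\sum_r(h_{i,r}(X)-h_{i,r}(Y))^2$. At the parameter $(\beta,\B^W)$, Theorem \ref{equiv}(a) and Jensen's inequality therefore give
\[
D_N\le C\Lambda_N\le C\sum_i\E\Delta_i^2\le CF_N^2.
\]
Finally, apply Theorem \ref{main}(b) on $U_{\varepsilon/2}(\beta,\B^W)\subseteq U_\varepsilon(\beta,\B)$. \qed

\section{Proof of Theorem \ref{one}}\label{app:one}

(a) Apply Lemma \ref{mixture} with $V=\beta H$ and $\pi_i(r)\propto e^{B_{i,r}}$. Each component of the mixture is a product measure whose one-site probabilities are at least $\tau e^{-2L}/q$. It equals $\PP_{0,\B'}$, where $B'_{i,r}$ is the logarithm of the corresponding probability. The statement about tests follows by averaging the level over the mixture.

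\medskip\noindent(b) For $e=\{i,i'\}$ and $l\notin e$, put $b_{el}:=a_{il}-a_{i'l}$. Then
\[
\Delta_e=\tfrac12\sum_{l\notin e}b_{el}\big(\ind\{X_l=X_i\}-\ind\{X_l=X_{i'}\}\big).
\]
We have $\sum_l|b_{el}|\le2\gamma$ and $\sum_e|b_{el}|\le\gamma$. Expanding the squares shows that $J\in\V(4,2\gamma^2)$ as a function of $X$.

Let $\rho\propto e^{-J}\PP_{\beta,\B}$. As in \eqref{gibbs}, $-\log\E e^{-J}\ge\E_\rho J$. Fix $e$ and condition on the following: $X_i=1$ and $X_{i'}=2$; the set $T$ of other sites with color in $\{1,2\}$; and the colors outside $T$. Code the colors $1,2$ on $T$ by $\sigma_l=1,-1$. Under $\rho$ these signs have a law proportional to $e^V$ with $V\in\V(4,C)$, and $\Delta_e=\frac12\sum_{l\in T}b_{el}\sigma_l$. By Lemma \ref{reverse}, the conditional mean of $\Delta_e^2$ is at least $c\sum_{l\in T}b_{el}^2$.

Changing one spin changes $\log\rho$ by at most $C$, so $\rho(X_i=1,X_{i'}=2,X_l=1)\ge c$. Hence $\E_\rho\Delta_e^2\ge c\sum_{l\notin e}b_{el}^2$. Sum over $e$ and apply Proposition \ref{upper}. \qed

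\section{Necessary tools for Gibbs measures of bounded order}\label{app:tools}

The first lemma says that, at any temperature, a Gibbs measure is the result of applying independent noise to some other distribution. Its proof is an induction of the kind used to show that partition functions do not vanish at low activity; compare \citet{GMS}.

\begin{lemma}\label{mixture}
Let $\pi=\bigotimes_{i\le n}\pi_i$ be a positive product probability measure on a finite product space. Let $V\in\V(m,\Gamma)$ and $\rho\propto e^V\pi$. Put $K:=2\cdot3^m\Gamma$ and $\tau:=e^{-K}/2$. Then $\rho$ is a mixture, over configurations $z$, of the product measures $\bigotimes_i\big((1-\tau)\delta_{z_i}+\tau\pi_i\big)$.
\end{lemma}

\begin{proof}
Let $E_i$ denote averaging of the $i$th coordinate against $\pi_i$. If the mixing law has density $\phi$ with respect to $\pi$, then the mixture has density $\prod_i((1-\tau)I+\tau E_i)\phi$. This operator preserves $\pi$-integrals, and its inverse is $(1-\tau)^{-n}\prod_i(I-\tau E_i)$. So it suffices to show that, for each $z$,
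\[
Z(V):=\int e^V\,d\omega>0,\qquad\text{where }\omega:=\bigotimes_i(\delta_{z_i}-\tau\pi_i).
\]
We prove two statements, for all $V\in\V(m,\Gamma)$, by induction on the number of sites:
\begin{enumerate}
\item[(i)] $Z(V)>0$;
\item[(ii)] the marginal of the signed measure $e^V\omega/Z(V)$ on any set $S$ has total variation norm at most $3^{|S|}$.
\end{enumerate}
Both are trivial when there are no sites, and (ii) is trivial for $S=\emptyset$.

Fix any site $i$, and let $V^r$ be $V$ with $x_i$ set to $r$. Convex combinations of the functions $V^r$ belong to $\V(m,\Gamma)$ on the remaining sites, so the induction hypothesis applies to them. The derivative in $t$ of $\log Z((1-t)V^{z_i}+tV^r)$ is the integral of $V^r-V^{z_i}$ against a signed measure satisfying (ii). This difference is a sum of functions of at most $m$ sites, with total supremum norm at most $2\Gamma$. The derivative is therefore at most $K$ in absolute value, and
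\[
0<Z(V^r)\le e^KZ(V^{z_i}).
\]
Consequently
\[
Z(V)=Z(V^{z_i})-\tau\sum_r\pi_i(r)Z(V^r)\ge\tfrac12Z(V^{z_i})>0,
\]
which is (i). The same bounds show that the marginal at $i$ has norm at most $\frac32Z(V^{z_i})/Z(V)\le3$. For $S\ni i$, decompose according to the value $r$ of $x_i$ and apply (ii) to $V^r$. This bounds the norm on $S$ by $3\cdot3^{|S|-1}$. As $i$ was arbitrary, (ii) follows.
\end{proof}

The second lemma is a reverse Poincar\'e inequality for polynomials.

\begin{lemma}\label{reverse}
Let $\rho\propto e^V$ on $\{\pm1\}^n$, with $V\in\V(m,\Gamma)$. Every multilinear polynomial $f$ of degree at most $m$ satisfies
\[
\sum_j\E_\rho(\partial_jf)^2\le\frac m\tau\Var_\rho f .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{mixture} with uniform $\pi_i$. In each component the signs are independent, with variance $v=\tau(2-\tau)\ge\tau$. Expand $f$ in the orthonormal basis $\prod_{j\in S}(\sigma_j-\E\sigma_j)/\sqrt v$ of that component, with coefficients $\hat f(S)$. Then
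\[
\sum_j\E(\partial_jf)^2=\frac1v\sum_{|S|\le m}|S|\hat f(S)^2\le\frac m\tau\Var f.
\]
The average of the component variances is at most $\Var_\rho f$.
\end{proof}

The last lemma bounds conditionally centered sums, in the spirit of \citet{Chatterjee} and \citet{BM}. The exponential form of the summands is taken from interaction screening \citep{VMLC}.

\begin{lemma}\label{center}
Let $\rho\propto e^V$ on $\{\pm1\}^n$, with $V\in\V(m,\Gamma)$, and suppose that $g_i$ does not depend on $\sigma_i$. Then, with $C$ depending only on $m$ and $\Gamma$,
\[
\E_\rho\Big(\sum_i\sigma_ig_ie^{-\sigma_i\partial_iV}\Big)^2\le C\,\E_\rho\Big[\sum_ig_i^2+\sum_{i,j}(\partial_jg_i)^2\Big].
\]
\end{lemma}

\begin{proof}
Since $|\partial_iV|\le\Gamma$, the diagonal terms contribute at most $e^{2\Gamma}\sum_i\E_\rho g_i^2$. For $i\ne j$, condition on all other signs and write
\[
V=v_0+v_1\sigma_i+v_2\sigma_j+t\sigma_i\sigma_j,\qquad g_i=\bar g_i+\sigma_j\partial_jg_i,\qquad g_j=\bar g_j+\sigma_i\partial_ig_j .
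\]
Here $|t|\le\kappa_{ij}:=\sum_{S\ni i,j}\|V_S\|_\infty\le\Gamma$. We have
\[
V-\sigma_i\partial_iV-\sigma_j\partial_jV=v_0-t\sigma_i\sigma_j.
\]
So the conditional expectation of the product of the $i$th and $j$th summands equals
\[
\frac{4e^{v_0}}{\sum_{\sigma_i,\sigma_j}e^V}\Big[\cosh(t)\,\partial_jg_i\,\partial_ig_j-\sinh(t)\,\bar g_i\bar g_j\Big].
\]
The prefactor is at most $1$ by Jensen's inequality. For all values of the two signs, $|\bar g_i|\le|g_i|+|\partial_jg_i|$ and $|\bar g_j|\le|g_j|+|\partial_ig_j|$. The last display is therefore at most
\[
C\big[(\partial_jg_i)^2+(\partial_ig_j)^2+\kappa_{ij}(g_i^2+g_j^2)\big]
\]
in absolute value. Take expectations, sum over $i\ne j$, and use $\sum_{j\ne i}\kappa_{ij}\le m\Gamma$.
\end{proof}

\end{document}
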